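\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Cb}{C^\infty_{\overline B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Generic uniqueness and stability in Compton CT]{Generic global uniqueness and stability for the non-linear ray transform of Compton CT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

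\begin{abstract}
We study the non-linear ray transform, $\Rc$, which models Compton Scattering Tomography (CST) with point sources, collimated detectors and one fixed scattering angle. The electron density, $f$, both scatters and attenuates the photons. We prove that, for every $\alpha>0$, a Baire generic density in $H^\alpha\cap L^\infty$ is determined by $\Rc f$ among all densities in that class. The densities may be arbitrarily large, and the attenuation is not smoothed. Views in arbitrarily small neighborhoods of two opposite directions suffice, even when the data contain an unknown, slightly smoother, multiple scattering term. For large $\alpha$ and full single scattering data, we prove a global Lipschitz stability estimate, with a loss of $3/4$ of a derivative, on an open and dense set of densities. The proofs compare the two measurements made along each line. We show that the fine structure of a generic density forces these to reveal its V-line transform. The linearization of $\Rc$ need not be elliptic, and we show that it is generically subelliptic and injective.
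\end{abstract}
\maketitle

\noindent{\small\textbf{\textit{Keywords}} - Compton tomography, non-linear ray transforms, generic uniqueness, subelliptic estimates}

\section{Introduction}
This paper concerns the basic uniqueness question of Compton Scattering Tomography (CST): do the scattered photons determine the electron density, $f$, once we account for the attenuation caused by $f$ itself? We work with the planar scanner of Webber and Holman \cite{WH}. Its data, $\Rc f$, are line integrals of $f$ with a weight which depends exponentially on $f$. The scattering angle is fixed, so the data and the unknown both depend on two variables.

Our first result, Theorem \ref{main_unique}, says that a generic $f\in H^\alpha\cap L^\infty$ is the only density in that class with data $\Rc f$. Here $\alpha>0$ is arbitrary, so jumps are allowed, and there is no restriction on the size of $f$. It is enough to rotate the object through two opposite arcs, however short. With all views, it is enough that $f$ be generic on one small disc. Both statements survive the addition of an unknown multiple scattering term. Our second result, Theorem \ref{main_stable}, shows that for smoother densities uniqueness is robust. Given $M$ and large $\alpha$, there is an open and dense set of $f$ for which
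\[
\|f-g\|_{L^2}\leq C\|\Rc f-\Rc g\|_{H^{5/4}}\quad\text{for every density $g$ with }\|g\|_{H^\alpha}\leq M .
\]
The density $g$ need not be close to $f$. We do not prove that \emph{every} density is determined, and we discuss this in Remark \ref{rem_generic}.

The classical inversion results in CST, such as \cite{Norton,NT,WL}, neglect attenuation, which makes the problem linear. In \cite{RH,Rigaud,KR}, attenuation is included for circular and toric geometries. The analysis there concerns linear operators with smooth weights and aims at the contours of $f$. It is also shown in \cite{Rigaud} that second order scatter is smoother than first order scatter, and this motivates our treatment of multiple scattering.

The closest work to ours is \cite{WH}. There, the attenuation is convolved with a sufficiently regular kernel $\varphi$, and the strongest singularities of the data are identified with those of the linear Radon transform. This gives uniqueness for constant multiples of characteristic functions, under conditions on the boundary and on $\varphi$. The point source model, $\varphi=\delta$, is left open. In \cite{WH2}, the same authors prove uniqueness for a non-linear emission problem, with a source and an attenuation of characteristic type having disjoint supports. We take $\varphi=\delta$ and let $f$ be a general function. We know of no earlier uniqueness or stability theorem for $\Rc$ with variable densities.

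Several of our tools have precedents. In \cite{Stefanov}, the linearized SPECT identification problem is studied through a determinant formed from the two orientations of each line; see also \cite{HMS}. A similar determinant appears here. Attenuation is recovered from singularities of emission data in \cite{HR}. Our calculus of amplitudes is an elementary form of the paralinearization of Bony \cite{Bony}. The V-line transform with fixed directions is inverted in \cite{FMS,AL}, and our final step is a variant of this on a disc. For stability, we use the commutator argument of Kohn \cite{Kohn}, and we pass from linear to non-linear estimates in the spirit of \cite{SU}. High frequency perturbations are used to prove generic injectivity of a linear X-ray transform in \cite{CL}.

Section \ref{sect:defns} fixes notation, and section \ref{sect:model} describes the model. We prove uniqueness in section \ref{sect:unique} and stability in section \ref{sect:stable}.

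\section{Definitions}\label{sect:defns}
We use the following conventions.
\begin{enumerate}
\item $B$ is the open unit disc in $\rr^2$, and $\Cb$ is the space of real smooth functions on $\rr^2$ supported in $\overline B$.
\item $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x$, and $\|\cdot\|_r$ is the norm of $H^r(\rr^2)$. On $Z=\rr\times S^1$ we set $\|q\|^2_{H^r(Z)}=\int_0^{2\pi}\|q(\cdot,\theta)\|_{H^r(\rr)}^2\dd\theta$.
\item For $\alpha>0$, $\Ac^\alpha=H^\alpha(\rr^2)\cap L^\infty(\rr^2)$, with the sum of the two norms. Multiplication is continuous on $\Ac^\alpha$ \cite[Chapter 2]{BCD}.
\item A subset of a complete metric space is \emph{residual} if it contains a countable intersection of open dense sets. Residual sets are dense.
\end{enumerate}

\begin{definition}
The space of \emph{densities} is
\[
X^\alpha=\{f\in\Ac^\alpha: f\geq0,\ \operatorname{supp}f\subset\overline B\}.
\]
For $f_0\in X^\alpha$ and an open disc $U\subset B$, let $X^\alpha(f_0,U)$ be the set of $f\in X^\alpha$ which equal $f_0$ outside $U$. These spaces are complete in the metric of $\Ac^\alpha$, and $X^\alpha(0,B)=X^\alpha$.
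\end{definition}

When $\alpha<1/2$, $X^\alpha$ contains the piecewise smooth densities of \cite{WH}.

\begin{definition}
For a unit vector $e$, the divergent beam transform is
\[
D_eg(x)=\int_0^4g(x+te)\dd t .
\]
\end{definition}

If $g$ is supported in $\overline B$ and $|x|\leq3$, this is the integral over the whole ray. The truncation makes $D_e$ bounded on $L^\infty$ and on each $H^r$. Its transpose is $D_{-e}$, and it is the Fourier multiplier $\int_0^4e^{ite\cdot\xi}\dd t$.

We use the standard pseudodifferential calculus \cite[section 18.1]{Hormander}, and the following case of \cite[Theorem 1.1]{IM}.

\begin{theorem}\label{thm_IM}
Let $h$ be a compactly supported distribution on $\rr^2$. If $h$ and $h*|x|^{-1}$ both vanish on a non-empty open set, then $h=0$.
\end{theorem}

\section{The scanner and the forward model}\label{sect:model}
Fix $a,b>0$ and an opening angle $2\psi\in(0,\pi)$. For each view $\theta$, let
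\[
\Theta=(\cos\theta,\sin\theta),\qquad u=u(\theta)=(\sin\theta,-\cos\theta),\qquad v=v(\theta)=u(\theta+2\psi).
\]
Thus $u\cdot\Theta=0$ and $v\cdot\Theta=\sin2\psi>0$. A detector collects the photons which scatter on the line $L(s,\theta)=\{x\cdot\Theta=s\}$. Seen from the scattering site, the detector lies in direction $u$ and the source in direction $v$. The attenuation along the photon path is the V-line transform
\[
\Vc f(x,\theta)=aD_vf(x)+bD_uf(x),
\]
and the data are
\begin{equation}\label{model}
\Rc f(s,\theta)=\int_{L(s,\theta)}w\,f\,e^{-\Vc f}\dd l .
\end{equation}
This is the model of \cite[section 3]{WH} with $\varphi=\delta$. The known weight $w(x,\theta)$ is smooth and positive on $\overline B\times S^1$. We extend it smoothly so that $w>0$ for $|x|\leq2$ and $w=0$ for $|x|\geq3$.

Photons may also reach $x$ after earlier scattering events, and then scatter towards the detector with the recorded energy. They add a term, $m(x,\theta)$, to the direct illumination $we^{-aD_vf}$. We therefore define
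\begin{equation}\label{model_m}
\Rc(f,m)(s,\theta)=\int_{L(s,\theta)}f\,\big(we^{-aD_vf}+m\big)e^{-bD_uf}\dd l ,
\end{equation}
so that $\Rc f=\Rc(f,0)$. We do not model how $m$ depends on $f$. We only assume that $m$ is slightly smoother than $f$, in the following sense.

\begin{definition}
Fix $\alpha>0$. For an integer $M\geq1$, let $\Mc_M$ be the set of real functions $m$, supported in $|x|\leq 3$, such that for all $\theta,\theta'$,
\[
\|m(\cdot,\theta)\|_{\Ac^{\alpha+1/M}}\leq M,\qquad \|m(\cdot,\theta)-m(\cdot,\theta')\|_0\leq M|\theta-\theta'|^{1/M}.
\]
We put $\Mc=\bigcup_M\Mc_M$.
\end{definition}

Each $m\in\Mc$ lies in $\Mc_M$ for all large $M$. By the theorems of Rellich and Arzel\`a--Ascoli, $\Mc_M$ is compact in $C(S^1;H^\alpha)$.

To a pair $(f,m)$ we associate three functions of $(x,\theta)$:
\begin{equation}\label{weights}
S=we^{-\Vc f},\qquad E=S+me^{-bD_uf},\qquad W=E-bD_{-u}(fE).
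\end{equation}
Then $\Rc(f,m)=\int_LfE\dd l$. We call $W$ the \emph{effective weight}. Extra material at $x$ scatters more photons, which gives the term $E$, but it also blocks photons scattered behind $x$, which gives the second term. The two may cancel, so $W$ can vanish. Superscripts $+$ and $-$ denote values at the views $\theta$ and $\theta+\pi$. These views measure the same lines, with $(u,v)$ replaced by $(-u,-v)$.

We often use the following continuity property. If the $f_n$ are uniformly bounded densities, $f_n\to f$ in $L^2$, $m_n\to m$ in $\Mc_M$ and $\theta_n\to\theta$, then the corresponding $S$, $E$, $W$ and data at the views $\theta_n$ are uniformly bounded and converge in $L^2$.

\section{Main uniqueness theorem}\label{sect:unique}
In this section, $\alpha>0$ is fixed. The plan is as follows. Suppose that every $f$ in some open set shares its data with a density $g$ from a fixed bounded set. We add rapid oscillations to $f$, and compute which oscillations $g$ must have to keep the data equal. Two opposite views must give the same answer, and this yields an identity between $f$ and $g$. The identity holds throughout the open set, so we can test it with oscillations again. After four such steps we obtain $\Vc f=\Vc g$.

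\subsection{Amplitudes of oscillating sequences}
Let $\xi_n\in\rr^2$ with $\lambda_n=|\xi_n|\to\infty$. We call a sequence \emph{bounded} if it is bounded in $\Ac^\alpha$ and supported in a fixed compact set.

\begin{definition}
A bounded sequence $g_n$ is \emph{admissible} along $\xi_n$, with limit $g$ and \emph{amplitude} $\sigma g$, if
\[
g_n\to g\ \text{ in }L^2,\qquad \lambda_n^\alpha e^{-ix\cdot\xi_n}g_n\to\sigma g\ \text{ as distributions}.
\]
\end{definition}

The amplitude depends on the sequence and not only on $g$. The next lemma shows that it behaves like a derivative.

\begin{lemma}\label{lem_calc}
\begin{enumerate}
\item Every bounded sequence has an admissible subsequence, and amplitudes lie in $L^2$. If the sequence converges in $H^\alpha$, its amplitude is zero.
\item If $g_n$ and $k_n$ are admissible, then so are $g_nk_n$ and $e^{g_n}-1$, with amplitudes $g\,\sigma k+k\,\sigma g$ and $e^g\sigma g$.
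\item Let $g_n$ be admissible and let $e_n\to e$ be unit vectors. If $e_n\cdot\xi_n=0$, then $D_{e_n}g_n$ is admissible with amplitude $D_e\sigma g$. If $|e_n\cdot\xi_n|\to\infty$, it is admissible with amplitude zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma_n(\zeta)=\lambda_n^\alpha\hat g_n(\xi_n+\zeta)$ for $|\zeta|<\lambda_n/2$, and $\gamma_n(\zeta)=0$ otherwise. We have
\begin{equation}\label{tail}
\|\gamma_n\|_{L^2}\leq\lambda_n^\alpha\|\hat g_n\|_{L^2(|\xi|\geq\lambda_n/2)}\leq C\|g_n\|_\alpha ,
\end{equation}
and the middle term tends to zero if $g_n$ converges in $H^\alpha$. The part of $\lambda_n^\alpha\hat g_n(\xi_n+\cdot)$ which we discarded tends to zero when paired with a Schwartz function. Hence the amplitude exists if and only if $\gamma_n$ converges weakly in $L^2$, and the weak limit is $\widehat{\sigma g}$. This proves (1).

For (3), $D_{e_n}$ multiplies $\gamma_n$ by $\int_0^4e^{ite_n\cdot(\xi_n+\zeta)}\dd t$. This is bounded, and converges pointwise to $\int_0^4e^{ite\cdot\zeta}\dd t$ in the first case and to zero in the second.

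For the product rule, we absorb a test function into $k_n$. It then suffices to find the limit of
\[
\lambda_n^\alpha\,\widehat{g_nk_n}(\xi_n)=(2\pi)^{-2}\lambda_n^\alpha\int\hat g_n(\xi_n+\zeta)\hat k_n(-\zeta)\dd\zeta .
\]
The disc $|\zeta|<\lambda_n/2$ contributes $\int k\,\sigma g$ in the limit, since $\gamma_n$ converges weakly and $\hat k_n$ strongly. By symmetry, the disjoint disc $|\xi_n+\zeta|<\lambda_n/2$ contributes $\int g\,\sigma k$. The rest of the plane contributes $O(\lambda_n^{-\alpha})$, by \eqref{tail} applied to both factors. Finally, the power series of $e^{g_n}-1$ converges in $\Ac^\alpha$ uniformly in $n$, so by \eqref{tail} we may take amplitudes term by term.
\end{proof}

We now apply these rules to the weights \eqref{weights}. When two pairs $(f,m)$ and $(g,\tilde m)$ are present, we mark their weights with subscripts $f$ and $g$.

\begin{lemma}\label{lem_amp}
Fix a view $\theta$. Let $f_n\in X^\alpha$ be admissible with limit $f$ and amplitude $F$, and let $m_n\to m$ in $\Mc_M$.
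\begin{enumerate}
\item If $\xi_n\perp v$, then $\sigma W=-aS\,D_vF$.
\item If $\xi_n\perp u$, then $\sigma W=-b\big(W\,D_uF+D_{-u}(WF)\big)$ on $B$.
\item Let $\xi_n\perp u$, and let $(g_n,\tilde m_n)$ be a second such sequence, with amplitude $G$. If $\Rc(f_n,m_n)=\Rc(g_n,\tilde m_n)$ for all views in a fixed neighborhood of $\theta$, then $W_fF=W_gG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (1) is immediate from Lemma \ref{lem_calc}, since $|u\cdot\xi_n|\to\infty$. In case (2), the same lemma gives
\begin{equation}\label{sigE}
\sigma E=-bE\,D_uF,\qquad \sigma(fE)=EF-bfE\,D_uF .
\end{equation}
Let $I=D_{-u}(fE)$. Integration by parts along lines gives $D_{-u}(fE\,D_uF)=I\,D_uF+D_{-u}(IF)$ on $B$. Since $\sigma W=\sigma E-bD_{-u}\sigma(fE)$ and $W=E-bI$, claim (2) follows.

For (3), fix $\zeta\in\rr^2$. Along $\xi_n+\zeta$, the sequence $f_n$ has amplitude $F_\zeta=e^{-ix\cdot\zeta}F$. Choose $\theta_n\to\theta$ with $u(\theta_n)\perp\xi_n+\zeta$, and let $E_n$ be the weight of $(f_n,m_n)$ at the view $\theta_n$. By Lemma \ref{lem_calc}, \eqref{sigE} holds for $f_nE_n$ along $\xi_n+\zeta$, with $F_\zeta$ in place of $F$. Therefore
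\[
\lambda_n^\alpha\int e^{-ix\cdot(\xi_n+\zeta)}f_nE_n\dd x\ \longrightarrow\ \int(EF_\zeta-bfE\,D_uF_\zeta)\dd x=\widehat{W_fF}(\zeta).
\]
The integral on the left is a value of the Fourier transform of $\Rc(f_n,m_n)(\cdot,\theta_n)$. For large $n$ it is thus the same for both sequences. As $\zeta$ is arbitrary, $W_fF=W_gG$.
\end{proof}

\subsection{Non-degeneracy of the effective weight}
We now fix $\theta_0$, $f_0$ and $U$, and write $Y=X^\alpha(f_0,U)$, $u=u(\theta_0)$ and $v=v(\theta_0)$. We use the coordinates $x=tu+yv$. A \emph{$u$-chord} is a chord of $U$ on which $y$ is constant, and a \emph{$v$-chord} is one on which $t$ is constant.

\begin{lemma}\label{lem_nondeg}
Fix $M$. For $f$ in a residual subset of $Y$, and for every $m\in\Mc_M$, the following holds at the view $\theta_0$. On almost every $u$-chord, $W^+$ and $W^-$ are non-zero almost everywhere, and $W^+/W^-$ is not almost everywhere constant.
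\end{lemma}
\begin{proof}
Write $\bW=(W^+,W^-)$. Let $d(f,m)$ be the measure of the set of $(t,t',y)$ such that $(t,y),(t',y)\in U$ and $\det(\bW(t,y),\bW(t',y))=0$. The conclusion holds whenever $d(f,m)=0$. The measure of a zero set is upper semicontinuous under convergence in measure, and $\Mc_M$ is compact. Hence, for $\epsilon>0$, the set of $f\in Y$ with $d(f,m)\geq\epsilon$ for some $m\in\Mc_M$ is closed. We must show that it has no interior.

Let $\chi_1\in C^\infty(\rr^2)$ be positive on $U$ and zero elsewhere, and let $\chi_2=e^y\chi_1$. For $f\in Y$ and $\delta>0$, put
\[
f_n=f+\delta n^{-\alpha}\sum_{j=1}^2\chi_j\,(1+\cos jnt).
\]
Then $f_n\in Y$ and $\|f_n-f\|_{\Ac^\alpha}\leq C\delta$. It suffices to prove that $d(f_n,m_n)\to0$ whenever $m_n$ converges in $\Mc_M$.

We expand $\bW(f_n,m_n)$ to first order in $f_n-f$, with an error $O(n^{-2\alpha})$ in $L^\infty$. The operators $D_{\pm v}$ commute with multiplication by $\cos jnt$, while $D_{\pm u}(k\cos jnt)\to0$ in $L^2$ for each $k\in L^2$. Thus, in $L^2(U)$,
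\begin{equation}\label{taylor}
\bW(f_n,m_n)=\bW(f,m_n)+n^{-\alpha}\big(\bc_0+\bc_1\cos nt+\bc_2\cos2nt+o(1)\big),
\end{equation}
where $\bc_0$ is a fixed bounded function and $\bc_j=-a\delta\,(S^+D_v\chi_j,\ S^-D_{-v}\chi_j)$ for $j=1,2$. On $U$ we have $D_v\chi_2>e^yD_v\chi_1>0$ and $0<D_{-v}\chi_2<e^yD_{-v}\chi_1$. So $\bc_1$ and $\bc_2$ are linearly independent at each point of $U$.

Divide each line parallel to $u$ into the cells $2\pi i\leq nt<2\pi(i+1)$, $i\in\mathbb Z$, and fix an integer $N\geq\alpha+1$. Projection onto the polynomials in $t$ of degree at most $N$ on each cell approximates a function $k$ with $L^2$ error at most $Cn^{-\beta}\|k\|_{L^2_yH^\beta_t}$, for $0\leq\beta\leq N$. By density, the error is $o(n^{-\alpha})$ for fixed $k\in H^\alpha$. Now $S$ and $e^{-bD_{\pm u}f}-1$ are fixed elements of $H^\alpha$, the $m_n$ are bounded in $H^{\alpha+1/M}$, and the last term of $W$ in \eqref{weights} is bounded in $L^2_yH_t^{\alpha+1}$. Hence $\bW(f,m_n)$ is within $o(n^{-\alpha})$, in $L^1(U)$, of a cellwise polynomial of degree at most $2N$. Replacing also the $\bc_j$ by their cell averages $\bc_{j,n}$, we can write \eqref{taylor} as
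\[
n^\alpha\bW(f_n,m_n)=\mathbf P_n+\bc_{1,n}\cos nt+\bc_{2,n}\cos 2nt+\mathbf r_n .
\]
Here $\mathbf P_n$ is a cellwise polynomial of degree at most $2N$, while $\bc_{j,n}\to\bc_j$ and $\mathbf r_n\to0$ in measure on $U$.

Let $\epsilon'>0$. There is $\gamma>0$ such that, for large $n$ and outside a set of measure $\epsilon'$, we have $|e\cdot\bc_{1,n}|+|e\cdot\bc_{2,n}|\geq\gamma$ for all unit vectors $e$. Consider the functions
\[
P(\tau)+\beta_1\cos\tau+\beta_2\cos2\tau,\qquad \deg P\leq 2N,\quad|\beta_1|+|\beta_2|\geq\gamma .
\]
They lie in a finite dimensional space of analytic functions, and their norms are bounded below. By compactness of the unit sphere in that space, there is $\rho>0$ such that each of them exceeds $\rho$ in modulus outside a fraction $\epsilon'$ of $[0,2\pi]$. For large $n$, $|\mathbf r_n|\leq\rho$ outside a set of measure $\epsilon'$.

Remove these two exceptional sets from $U$. For every $y$ and every unit vector $e$, the remaining zeros of $t\mapsto e\cdot\bW(f_n,m_n)(t,y)$ have measure at most $C\epsilon'$. In particular, $\bW=0$ on a set of measure at most $C\epsilon'$. When $\bW(t',y)\neq0$, we take $e\perp\bW(t',y)$ and integrate in $(t',y)$. This gives $d(f_n,m_n)\leq C\epsilon'$ for large $n$, with $C$ independent of $\epsilon'$.
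\end{proof}

\subsection{Recovery of the V-line transform}
The next theorem is the central step.

\begin{theorem}\label{thm_V}
For $f$ in a residual subset of $X^\alpha(f_0,U)$, the following holds. Let $g\in X^\alpha$ and $m,\tilde m\in\Mc$, and suppose that $\Rc(f,m)=\Rc(g,\tilde m)$ for all views in some neighborhood of $\{\theta_0,\theta_0+\pi\}$. Then $\Vc f(\cdot,\theta_0)=\Vc g(\cdot,\theta_0)$ on $U$.
\end{theorem}
\begin{proof}
Fix $M$. Let $\Qc_0$ be the set of $(f,m,g,\tilde m)\in Y\times\Mc_M\times X^\alpha\times\Mc_M$ such that the data agree for all views within $1/M$ of $\theta_0$ or $\theta_0+\pi$, and
\[
\|g\|_{\Ac^\alpha}\leq M,\qquad\|\Vc(f-g)(\cdot,\theta_0)\|_{L^2(U)}\geq1/M .
\]
Let $\Qc_i\subset\Qc_0$ consist of the quadruples which satisfy the first $i$ of the following conditions on $U$, at the view $\theta_0$:
\begin{enumerate}
\item[(C1)] $W_f^+W_g^-=W_f^-W_g^+$;
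\item[(C2)] $W_f^+=W_g^+$ and $W_f^-=W_g^-$;
\item[(C3)] $\Vc(f-g)$ is independent of $y$;
\item[(C4)] $\Vc(f-g)=0$.
\end{enumerate}
Let $Y_i\subset Y$ be the set of first components of $\Qc_i$. The last three components range over compact sets, if we give $g$ the $L^2$ topology. All of the conditions pass to uniformly bounded $L^2$ limits. Hence each $Y_i$ is closed. Also $Y_4$ is empty. We claim that
\begin{equation}\label{claim}
\text{every open set $O\subset Y_{i-1}$ is contained in $Y_i$}\qquad(i=1,2,3,4).
\end{equation}
It follows that $Y_0$ is nowhere dense, and we obtain the theorem by removing these sets for all $M$.

Since $Y_i$ is closed, it suffices to treat an $f\in O$ for which Lemma \ref{lem_nondeg} holds. Let $\chi\in\Cb$ be positive on $B$. Enumerate as $\chi_1,\chi_2,\dots$ the functions $\chi((x-c)/r)$, with $c$ and $r>0$ rational, which are supported in $U$. Put
\[
f_n=f+n^{-\alpha}\sum_{j\geq1}\epsilon_j\chi_j\,(2+\cos jnt+\cos jny).
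\]
The $j$th term of $f_n-f$ has norm at most $C_j\epsilon_j$ in $\Ac^\alpha$, uniformly in $n$. So we can choose summable $\epsilon_j>0$ such that $f_n\in O$ for all $n$ and $f_n$ is bounded. Consider the frequency sequences
\[
\xi_n=jn\nabla y\perp u,\qquad\text{and}\qquad \xi_n=jn\nabla t\perp v .
\]
By Lemma \ref{lem_calc}(1) and the Riemann--Lebesgue lemma, $f_n$ is admissible along each of them. Its limit is $f$, and its amplitude, $F$, is a positive multiple of $\chi_j$.

Choose $(f_n,m_n,g_n,\tilde m_n)\in\Qc_{i-1}$. After passing to a diagonal subsequence, these converge to some $(f,m,g,\tilde m)\in\Qc_{i-1}$, and $g_n$ has an amplitude $G\in L^2$ along each of the frequency sequences. We stress that $F$ and $G$ depend on the frequency sequence, but the limit quadruple does not. We show that the limit satisfies (C$i$).

\emph{The case $i=1$.} Take $\xi_n\perp u$. Lemma \ref{lem_amp}(3), at the two opposite views, gives
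\begin{equation}\label{match}
W_f^+F=W_g^+G,\qquad W_f^-F=W_g^-G .
\end{equation}
Thus $(W_f^+W_g^--W_f^-W_g^+)\chi_j=0$ for all $j$, which is (C1).

\emph{The case $i=2$.} Again take $\xi_n\perp u$, so that \eqref{match} holds. By Lemma \ref{lem_nondeg}, $W_f^\pm\neq0$ almost everywhere on $U$, and by \eqref{match} the same is true of $W_g^\pm$. Define $\mu$ on $U$ by
\[
1-\mu=W_f^+/W_g^+=W_f^-/W_g^- .
\]
Then $G=(1-\mu)F$ on $U$. Let $J^\pm=D_{\mp u}(W_f^\pm F)=D_{\mp u}(W_g^\pm G)$. Condition (C1) holds for every $n$, so we may take its amplitude. By the product rule and Lemma \ref{lem_amp}(2), we get, on $U$,
\begin{multline*}
W_g^-(W_f^+D_uF+J^+)+W_f^+(W_g^-D_{-u}G+J^-)\\
=W_g^+(W_f^-D_{-u}F+J^-)+W_f^-(W_g^+D_uG+J^+).
\end{multline*}
Dividing by $W_f^+W_g^-=W_f^-W_g^+$ yields
\begin{equation}\label{second}
(D_u-D_{-u})(F-G)+\frac{\mu}{W_f^+}J^+-\frac{\mu}{W_f^-}J^-=0 .
\end{equation}
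On almost every $u$-chord, $t_1<t<t_2$, these identities hold almost everywhere for all $j$. Fix such a chord and $t_0\in(t_1,t_2)$. By concentrating $\chi_j$ at a Lebesgue point of $W_f^+$ on the chord, we can choose $j$ so that, on this line, $F$ is supported in $t<t_0$ and $\int W_f^+F\dd t\neq0$. On $(t_0,t_2)$ we have $F=G=0$. There, the first term of \eqref{second} is constant, $J^+$ is a non-zero constant, and $J^-=0$. Hence $\mu/W_f^+$ is constant on $(t_0,t_2)$, and so on the whole chord. By symmetry, $\mu/W_f^-$ is constant too. Since $W_f^+/W_f^-$ is not constant, $\mu=0$. This is (C2).

\emph{The case $i=3$.} Now take $\xi_n\perp v$, and let $\rho^\pm=S_f^\pm/S_g^\pm$. By Lemma \ref{lem_amp}(1), the amplitude of (C2) gives
\begin{equation}\label{third}
\rho^+D_vF=D_vG,\qquad\rho^-D_{-v}F=D_{-v}G\qquad\text{on }U.
\end{equation}
The sum $D_vG+D_{-v}G$ is constant on $v$-chords. Hence so is $\rho^+D_vF+\rho^-D_{-v}F$. On a $v$-chord $y_1<y<y_2$, and for $y_0\in(y_1,y_2)$, choose $j$ so that $F$ is non-zero and supported in $y>y_0$. On $(y_1,y_0)$, $D_vF$ is a positive constant and $D_{-v}F=0$. So $\rho^+=e^{-\Vc(f-g)}$ is constant on almost every $v$-chord. This is (C3).

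\emph{The case $i=4$.} Take $\xi_n\perp v$, so that \eqref{third} holds. By (C3), $e^{-ijnt}\Vc(f_n-g_n)$ is independent of $y$ on $U$. Hence so is the amplitude $aD_v(F-G)$, which means that $F=G$ on $U$. Since $\rho^+$ is independent of $y$, differentiating the first identity of \eqref{third} in $y$ gives $\rho^+F=G=F$. This holds for all $j$, so $\rho^+=1$ on $U$. This is (C4), and \eqref{claim} is proven.
\end{proof}

\subsection{Uniqueness for the density}
We can now prove our first main theorem. The case $m=\tilde m=0$ concerns the transform \eqref{model}.

\begin{theorem}\label{main_unique}
Let $\alpha>0$.
\begin{enumerate}
\item For each $\theta_0$ there is a residual set $\mathcal G\subset X^\alpha$ with the following property. If $f\in\mathcal G$, $g\in X^\alpha$, $m,\tilde m\in\Mc$, and $\Rc(f,m)=\Rc(g,\tilde m)$ for all views in some neighborhood of $\{\theta_0,\theta_0+\pi\}$, then $f=g$.
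\item For each $f_0\in X^\alpha$ and each open disc $U\subset B$ there is a residual set $\mathcal G\subset X^\alpha(f_0,U)$ with the following property. If $f\in\mathcal G$, $g\in X^\alpha$, $m,\tilde m\in\Mc$, and $\Rc(f,m)=\Rc(g,\tilde m)$ for all views, then $f=g$ on all of $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h=f-g$ and $\gamma=au+bv\neq0$. In the sense of distributions on $B$,
\begin{equation}\label{ridge}
(u\cdot\nabla)(v\cdot\nabla)\Vc h=-\gamma\cdot\nabla h .
\end{equation}

For (1), Theorem \ref{thm_V} with $U=B$ gives $\Vc h(\cdot,\theta_0)=0$ on $B$. Let $\nu$ be a unit vector orthogonal to $\gamma$. By \eqref{ridge}, $h(x)=\phi'(x\cdot\nu)$ on $B$, for a Lipschitz function $\phi$ on $[-1,1]$. Let $x_u$ and $x_v$ be the points where the rays from $x$ in directions $u$ and $v$ leave $B$. Since $a\,u\cdot\nu=-b\,v\cdot\nu\neq0$, we have
\[
0=\Vc h(x,\theta_0)=\frac{b}{u\cdot\nu}\big(\phi(x_u\cdot\nu)-\phi(x_v\cdot\nu)\big).
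\]
The first value of $\phi$ does not change as $x$ moves parallel to $u$, and the second does not change as $x$ moves parallel to $v$. So their common value is constant on $B$. Every $z\in\partial B$ with $z\cdot\gamma>0$ has $z\cdot u>0$ or $z\cdot v>0$, and is thus of the form $x_u$ or $x_v$. For these $z$, the number $z\cdot\nu$ covers $(-1,1)$. Hence $\phi$ is constant and $h=0$.

For (2), intersect the residual sets of Theorem \ref{thm_V} over a countable dense set of $\theta_0$. By continuity in $\theta$, $\Vc h=0$ on $U$ for every view. As $\theta$ varies, $\gamma$ takes every direction, so $\nabla h=0$ on $U$ by \eqref{ridge}. Also, on $U$,
\[
(a+b)\,h*|x|^{-1}=\int_0^{2\pi}\Vc h(\cdot,\theta)\dd\theta=0 .
\]
Theorem \ref{thm_IM}, applied to the partial derivatives of $h$, gives $\nabla h=0$ on $\rr^2$. Thus $h=0$.
\end{proof}

In part (2), $g$ is not assumed to equal $f_0$ outside $U$. So any density, for example any of the piecewise smooth densities in \cite{WH}, becomes uniquely determined after an arbitrarily small change on an arbitrarily small disc.

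\begin{remark}\label{rem_generic}
Theorem \ref{main_unique} is false without the exceptional set. If $f\in\Cb$ and $g=f/2$, we can solve $g(we^{-aD_vg}+\tilde m)e^{-bD_ug}=fwe^{-\Vc f}$ for a smooth $\tilde m$. For $m=\tilde m=0$, we do not know whether exceptional densities exist. They do if we drop the sign condition. Indeed, Boman \cite{Boman} constructed a smooth weight $w_0>0$ and a non-zero $h\in\Cb$ with $\int_Lw_0h\dd l=0$ for all lines. For $w=w_0e^{\Vc h}$ we then have $\Rc h=\Rc0$.
\end{remark}

\section{Stability on an open and dense set}\label{sect:stable}
A residual set may consist only of irregular functions. We now show that uniqueness, under an a priori bound, persists on an open set and is stable. Throughout this section, $m=0$ and all views are used.

\subsection{The linearized transform}
For $f\in\Cb$, the derivative of $\Rc$ at $f$ is
\[
A_fh(s,\theta)=\int_{L(s,\theta)}E\,(h-f\,\Vc h)\dd l .
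\]
Taking the Fourier transform in $s$ and transposing $\Vc$, we find, with $\xi=\lambda\Theta$,
\begin{equation}\label{symbol}
\widehat{A_fh}(\lambda,\theta)=\int e^{-ix\cdot\xi}\Big[W(x,\theta)-a\int_0^4(fE)(x-tv,\theta)\,e^{itv\cdot\xi}\dd t\Big]h(x)\dd x .
\end{equation}
Since $|v\cdot\xi|=|\xi|\sin2\psi$, repeated integration by parts shows that the inner integral is a symbol of order $-1$ for $|x|<3$.

Each $\xi=|\xi|\Theta$ occurs twice in \eqref{symbol}, at $(|\xi|,\theta)$ and at $(-|\xi|,\theta+\pi)$. We insert a cutoff in $x$, supported in $|x|<3$ and equal to one for $|x|\leq2$, cut off smoothly near $\xi=0$, and invert the Fourier transform in $\xi$. This defines two pseudodifferential operators, $P^+$ and $P^-$, of order zero. Their principal symbols over $|x|\leq2$ are $W^+$ and $W^-$. For $h$ supported in $\overline B$ and $r\geq0$, polar coordinates give
\begin{equation}\label{norms}
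\|P^\pm h\|_r\leq C\|A_fh\|_{H^{r+1/2}(Z)}\leq C'\|h\|_r .
\end{equation}
Each symbol seminorm is controlled by, and depends continuously on, finitely many derivatives of $f$. The same construction applies to derivatives of $A_f$ with respect to $f$, and to the averages
\begin{equation}\label{average}
A_{f_1,f_2}=\int_0^1A_{f_2+t(f_1-f_2)}\dd t,\qquad\text{for which}\qquad\Rc f_1-\Rc f_2=A_{f_1,f_2}(f_1-f_2).
\end{equation}

If $1\leq|x|\leq2$, one of the two rays from $x$ in directions $\pm u$ misses $B$. Then $W^+=E^+>0$ or $W^-=E^->0$. Inside $B$, however, nothing prevents $W^+$ and $W^-$ from vanishing together. We replace ellipticity by a bracket condition. Let $q_\pm=|\xi|W^\pm$.

\begin{definition}
We say that $f\in\Cb$ is of \emph{finite type} if $q_+$, $q_-$ and the Poisson brackets $\{q_+,q_-\}$ and $\{q_+,\{q_+,q_-\}\}$ have no common zero with $|x|\leq2$, $\xi\neq0$.
\end{definition}

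This is an open condition on $f$.

\begin{lemma}\label{lem_type}
The functions of finite type are dense, in the $C^\infty$ topology, among the non-negative elements of $\Cb$.
\end{lemma}
\begin{proof}
Write $p=W^+$ and $\tilde p=W^-$, as functions of $(x,\theta)$. Let $\partial_u=u\cdot\nabla_x$ and $H=(\partial_up)\partial_\theta-(\partial_\theta p)\partial_u$. For any $k(x,\theta)$,
\[
\{|\xi|p,|\xi|k\}=|\xi|\big(Hk+p\,\Theta\cdot\nabla_xk-k\,\Theta\cdot\nabla_xp\big).
\]
Since $Hp=0$, $f$ is of finite type if $\Psi_2=(p,\tilde p,H\tilde p,H^2\tilde p)$ has no zero. We also use $\Psi_1=(p,\partial_up,\partial_\theta p,\tilde p)$. The zeros of both maps in $|x|\leq 2$ form compact subsets of $B\times S^1$.

Fix $(x_0,\theta_0)\in B\times S^1$, with directions $u_0,v_0$. Vary $f$ by $\eta\in C_c^\infty(B)$ supported in the open half-plane $(x-x_0)\cdot\Theta_0>0$. Near $(x_0,\theta_0)$, this leaves $\tilde p$ unchanged, and the first variation of $p$ is
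\begin{equation}\label{variation}
\delta p=-aE\,D_v\eta+ab\,D_{-u}(fE\,D_v\eta).
\end{equation}
Take a smooth curve, with parameter $\tau$, which passes through $(x_0,\theta_0)$ at $\tau=0$ with velocity a non-zero combination of $\partial_u$ and $\partial_\theta$. We claim that the derivatives of $\delta p$ of orders $0,1,2$ along this curve, at $\tau=0$, can be prescribed freely.

Let $\eta(x_0+tu_0+yv_0)=\phi(t/\epsilon)\beta(y)$, with $\phi\in C_c^\infty(\rr)$ and with $\beta\geq0$ a bump function supported at small positive $y$. The ray in direction $v$ attached to the point $\tau$ of the curve crosses level $y$ at $t=\tau\ell(y)+O(\tau^2)$, where $\ell$ is a non-zero affine function. Choose $\beta$ supported where $\ell$ has one strict sign. At $\tau=0$, for $j\leq2$,
\[
\partial_\tau^j\,\delta p=-aE(x_0,\theta_0)\,\epsilon^{-j}\phi^{(j)}(0)\int\beta\ell^j\dd y+O(\epsilon^{1-j}).
\]
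The second term of \eqref{variation} goes into the error, because its integrand is supported on an interval of length $O(\epsilon)$. The claim follows by taking three functions $\phi$ with independent $2$-jets, and $\epsilon$ small.

In particular, there is no linear relation between $\delta p$, $\partial_u\delta p$ and $\partial_\theta\delta p$ at $(x_0,\theta_0)$. The same statements hold for $\tilde p$, using the opposite half-plane, and those variations leave $p$ and $H$ unchanged. Thus the differential of $\Psi_1$ with respect to $f$ is onto $\rr^4$ at each point, and so is that of $\Psi_2$ wherever $H\neq0$.

By compactness, there are $\eta_1,\dots,\eta_N\in C_c^\infty(B)$ such that, for the family $f+\sum c_i\eta_i$ with $c\in\rr^N$ small, $\partial_c\Psi_1$ is onto at every zero of $\Psi_1$. We may take $\eta_i\geq0$, by writing each variation as a difference. The zeros $(c,x,\theta)$ form a manifold of dimension $N+3-4$, whose projection to $\rr^N$ has measure zero. So $\Psi_1$ has no zero for some arbitrarily small $c$ with positive entries. After this perturbation, $H\neq0$ wherever $p=\tilde p=0$. We then repeat the argument with $\Psi_2$.
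\end{proof}

\subsection{A subelliptic estimate}
Let $K_f$ be the space of real $h\in L^2$, supported in $\overline B$, with $A_fh=0$.

\begin{lemma}\label{lem_sub}
There is an absolute integer $k_0\geq2$ with the following property. If $f\in\Cb$ is of finite type, then $K_f$ is a finite dimensional subspace of $\Cb$. Further, there are $C,\delta>0$ such that
\begin{equation}\label{sub}
\|h\|_0\leq C\|A_{f_1,f_2}h\|_{H^{5/4}(Z)}
\end{equation}
whenever $f_1,f_2,h\in\Cb$, $\|f_i-f\|_{C^{k_0}}<\delta$ and $h\perp K_f$.
\end{lemma}
\begin{proof}
We follow the method of \cite{Kohn}. Let $\Lambda=(1-\Delta)^{1/2}$, and let $Q_\pm$ be the symmetric part of $\Lambda P^\pm$. As the principal symbols are real, $Q_\pm-\Lambda P^\pm$ has order zero. For $h$ smooth and supported in $|x|\leq3/2$, put
\[
N(h)=\|Q_+h\|_r+\|Q_-h\|_r+\|h\|_r .
\]
Suppose that $T$ is symmetric of order one and $\|Th\|_{r+\epsilon-1}\leq CN(h)$, where $0<\epsilon\leq1$. Let $T'=i[Q_+,T]$ and $J=\Lambda^{2r+\epsilon-2}T'$. Then
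\begin{align*}
\|T'h\|^2_{r+\epsilon/2-1}&\leq|\langle Th,Q_+Jh\rangle|+|\langle Q_+h,TJh\rangle|\\
&\leq\|Th\|_{r+\epsilon-1}\|Q_+Jh\|_{1-r-\epsilon}+\|Q_+h\|_r\|TJh\|_{-r}\leq CN(h)^2 .
\end{align*}
In the last step we commuted $J$, which has order $2r+\epsilon-1$, to the left. So $T'$ satisfies the same bound with $\epsilon/2$.

Starting from $T=Q_-$ and $\epsilon=1$, we obtain the bound with $\epsilon=1/4$ for $Q_+$, $Q_-$, $[Q_+,Q_-]$ and $[Q_+,[Q_+,Q_-]]$. These four operators form an elliptic system of order one over $|x|\leq2$. Hence $\|h\|_{r+1/4}\leq CN(h)$. After a shift of $r$, this gives
\begin{equation}\label{apriori}
\|h\|_r\leq C\big(\|P^+h\|_{r+3/4}+\|P^-h\|_{r+3/4}+\|h\|_{r-1/4}\big).
\end{equation}
For $r=0$, the constant depends only on a fixed finite number of symbol seminorms and on the ellipticity constant of the system. So, for a suitable $k_0$, it is uniform for the operators $A_{f_1,f_2}$ with $f_1,f_2$ near $f$ in $C^{k_0}$.

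Let $h\in K_f\cap H^{r-1/4}$, and apply \eqref{apriori} to mollifications of $h$. The commutators of $P^\pm$ with the mollifiers are uniformly of order $-1$, so $h\in H^r$. Thus $K_f\subset\Cb$. By \eqref{apriori} and Rellich's theorem, $K_f$ has finite dimension.

If \eqref{sub} fails, there are $f_{1,n},f_{2,n}\to f$ in $C^{k_0}$ and $h_n\perp K_f$ with $\|h_n\|_0=1$ and $A_{f_{1,n},f_{2,n}}h_n\to0$ in $H^{5/4}(Z)$. A subsequence of $h_n$ converges to some $h\perp K_f$, weakly in $L^2$ and strongly in $H^{-1/4}$. By \eqref{norms} and \eqref{apriori}, $h\neq0$. The operators converge to $A_f$ in norm from $L^2(B)$ to $L^2(Z)$, so $h\in K_f$. This is a contradiction.
\end{proof}

\subsection{Generic injectivity of the linearization}
We next show that a kernel cannot persist under all perturbations of $f$.

\begin{lemma}\label{lem_inj}
The functions $f$ of finite type with $K_f=\{0\}$ are dense, in the $C^\infty$ topology, among the non-negative elements of $\Cb$.
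\end{lemma}
\begin{proof}
Let $O$ be a non-empty, relatively open set of non-negative elements of $\Cb$. By Lemma \ref{lem_type}, we may assume that they are all of finite type. If $f\in O$ and $f'$ is near $f$, then \eqref{sub} shows that the orthogonal projection $K_{f'}\to K_f$ is injective. So the subset of $O$ on which $\dim K_f$ is minimal is open, and we replace $O$ by it. Now these projections are bijective. Choose $f\in O$ which is positive on $B$.

We first adjust $f$ by a scalar. Let $\Gamma=\partial B\times(\rr/\pi\mathbb Z)$, whose points $(x,\theta)$ describe the lines through $x$ parallel to $u(\theta)$. Let $T(x,\theta)=(x,\theta+2\psi)$. Fix a countable, dense, $T$-invariant set $\Sigma\subset\Gamma$ which contains no tangent lines. On $\Sigma$, choose the representative $\theta$ with $u\cdot x>0$, and define
\[
\kappa=\frac{W^+}{E^+}=1-b\,\frac{\Rc f(x\cdot\Theta,\theta)}{E^+},\qquad
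c=\begin{cases}-b/a,&v\cdot x>0,\\ b\kappa/a,&v\cdot x<0.\end{cases}
\]
If we replace $f$ by $\tau f$, each value of $\kappa$ becomes an entire function of $\tau$. It equals one at $\tau=0$ and has negative derivative there. Every orbit of $T$ in $\Sigma$ contains a point with $v\cdot x<0$, since repeated rotation by $2\psi\in(0,\pi)$ cannot keep a vector in an open half-plane. So the product of $c$ over a finite orbit is a non-constant entire function of $\tau$. Taking $\tau$ near one and outside a countable set, we may therefore assume that
\begin{equation}\label{cocycle}
\kappa\neq0\text{ on }\Sigma,\quad\text{and the product of $c$ over each finite orbit in $\Sigma$ is not $1$.}
\end{equation}

Let $h\in K_f$. A dot will denote the derivative with respect to $f$ in the direction $h$. For real $\eta\in C_c^\infty(B)$ and small $t$, we have $f+t\eta\in O$. Hence there is $z_t\in\Cb$, with $z_t\perp K_f$, such that $h+tz_t\in K_{f+t\eta}$. By the symmetry of the second derivative of $\Rc$,
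\[
A_{f+t\eta}z_t=-t^{-1}(A_{f+t\eta}-A_f)h\ \longrightarrow\ -\dot A\eta\quad\text{in }H^{5/4}(Z),\quad\text{as }t\to0 .
\]
By \eqref{sub}, and \eqref{norms} for $\dot A$, a subsequence of $z_t$ converges weakly to some $z$ with $A_fz=-\dot A\eta$ and $\|z\|_0\leq C\|\eta\|_{3/4}$. Here $C$ is independent of $\eta$. Thus $P^\pm z=-\dot P^\pm\eta$, and
\[
\|(P^-\dot P^+-P^+\dot P^-)\eta\|_1=\|[P^+,P^-]z\|_1\leq C\|z\|_0\leq C\|\eta\|_{3/4}.
\]
The operator on the left has order zero. Testing with the real and imaginary parts of $\chi e^{i\lambda x\cdot\Theta}$, where $\chi\in C_c^\infty(B)$ and $\lambda\to\infty$, shows that its principal symbol vanishes over $B$. By continuity,
\begin{equation}\label{lin_det}
W^-\dot W^+=W^+\dot W^-\quad\text{on }\overline B\times S^1 .
\end{equation}

For $(x,\theta)\in\Gamma$, let $I(x,\theta)$ be the integral of $h$ over the corresponding line. We evaluate \eqref{lin_det} on $\Sigma$. There, the ray from $x$ in direction $u$ misses $B$. Since $A_fh=0$, we have
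\[
\dot W^+=-aE^+D_vh,\qquad W^-=E^-,\qquad\dot W^-=-E^-(aD_{-v}h+bI).
\]
So \eqref{lin_det} reads $aD_vh=\kappa(aD_{-v}h+bI)$. If $v\cdot x>0$, then $D_vh=0$ and $D_{-v}h=I\circ T$. If $v\cdot x<0$, these two values are exchanged. Since $\kappa\neq0$, both cases give
\[
I\circ T=c\,I\quad\text{on }\Sigma .
\]
If $\psi/\pi$ is rational, all orbits are finite, and \eqref{cocycle} gives $I=0$ on $\Sigma$. If $\psi/\pi$ is irrational, we use that $c$ is bounded, so that $|I\circ T|\leq C|I|$ on $\Gamma$ by continuity. Now $I$ vanishes on the tangent lines, and hence on their forward orbits, which are dense. In either case the Radon transform of $h$ vanishes, and $h=0$.
\end{proof}

\subsection{Global stability}
We combine the linear theory with Theorem \ref{main_unique} to obtain our second main theorem.

\begin{theorem}\label{main_stable}
Let $\alpha>k_0+1$, with $k_0$ as in Lemma \ref{lem_sub}, and let $M>0$. There is an open and dense set $\mathcal O\subset X^\alpha$ such that, for every $f\in\mathcal O$ and every $g\in X^\alpha$ with $\|g\|_\alpha\leq M$,
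\begin{equation}\label{stability}
\|f-g\|_{L^2}\leq C\|\Rc f-\Rc g\|_{H^{5/4}(Z)}\leq C'\|\Rc f-\Rc g\|_{L^2(Z)}^{1-\frac{5}{4\alpha}} .
\end{equation}
The constants are independent of $g$ and locally uniform in $f$.
\end{theorem}
\begin{proof}
Bounded sets of $X^\alpha$ are relatively compact in $C^{k_0}$. By dilation and mollification, the non-negative elements of $\Cb$ are dense in $X^\alpha$.

Let $\mathcal L$ be the set of $f\in X^\alpha$ which have a $C^{k_0}$ neighborhood, $\mathcal N\subset X^\alpha$, on which
\begin{equation}\label{local}
\|f_1-f_2\|_0\leq C\|\Rc f_1-\Rc f_2\|_{H^{5/4}(Z)},\qquad f_1,f_2\in\mathcal N .
\end{equation}
This set is open. If $f$ is as in Lemma \ref{lem_inj}, then \eqref{average} and \eqref{sub} give \eqref{local} for smooth $f_1,f_2$ near $f$. The general case follows by approximation, because $\Rc$ is continuous from $C^2$ to $H^2(Z)$. Hence $\mathcal L$ is dense. With $\mathcal G$ as in Theorem \ref{main_unique}(1), $\mathcal L\cap\mathcal G$ is then dense too.

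Let $f_*\in\mathcal L\cap\mathcal G$, with open neighborhood $\mathcal N$. The set of $g\in X^\alpha\setminus\mathcal N$ with $\|g\|_\alpha\leq M$ is compact in $C^{k_0}$. By Theorem \ref{main_unique}, none of its elements has the same data as $f_*$. So there is $\delta>0$ such that $\|\Rc f_*-\Rc g\|_{L^2(Z)}\geq2\delta$ on this set. Consider the open set of $f\in\mathcal N$ with
\[
\|f-f_*\|_\alpha<1,\qquad\|\Rc f-\Rc f_*\|_{L^2(Z)}<\delta .
\]
For these $f$, the first inequality of \eqref{stability} follows from \eqref{local} if $g\in\mathcal N$. If $g\notin\mathcal N$, it holds because $\|f-g\|_0$ is bounded and the data differ by at least $\delta$. We let $\mathcal O$ be the union of these open sets over all $f_*$.

Finally, $fE(\cdot,\theta)$ is bounded in $H^\alpha$ uniformly in $\theta$, since $\Ac^\alpha$ is an algebra. So $\Rc f$, and likewise $\Rc g$, is bounded in $H^\alpha(Z)$. The second inequality of \eqref{stability} follows by interpolation.
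\end{proof}

Since $\mathcal O$ is open, the smooth densities which it contains are dense in $X^\alpha$. For the linear Radon transform, the first inequality of \eqref{stability} holds with $H^{1/2}(Z)$. The additional $3/4$ of a derivative comes from the common zeros of $W^+$ and $W^-$.

\section{Conclusion}
We have shown that the non-linear, point source model of \cite{WH} determines a generic electron density of any size, from data at a single scattering angle. Uniqueness holds at low regularity, from two short opposite arcs of views, and in the presence of an unknown multiple scattering term of the form \eqref{model_m}. For smoother densities and full single scattering data, the inversion is globally stable on an open and dense set.

Several questions remain. Our arguments are not constructive, and they do not decide whether a prescribed density is exceptional. It would be of interest to know whether $\Rc$ is injective on all non-negative densities for the physical weight $w$. We have also not derived the hypothesis $m\in\Mc$ from a transport equation, and we have not tried to optimize the loss of derivatives in \eqref{stability}.

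\end{document}
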